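\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rad}{{\text{\upshape rad}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Quasi-radial solutions without blow-up analysis]{Quasi-radial nodal solutions of the Lane-Emden problem in the disc: a proof without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B\subset\R^2$ be the unit disc and let $u_p$, $p>1$, be the radial solution with two nodal domains of
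\[
-\Delta u=|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B .
\]
Gladiali and Ianni proved that, for $k=3,4,5$, a global continuum of solutions with the symmetries of a regular $k$-gon bifurcates from the curve $p\mapsto u_p$, and that it starts with nonradial solutions whose nodal line is a closed curve inside $B$. They also proved that the least energy nodal solutions with these symmetries are radial for $p$ near $1$ and nonradial for $p$ large.

We give short proofs of both theorems. The asymptotic analysis as $p\to+\infty$ and the computation of the Morse index are replaced by one explicit test function, which works for every $p\ge 400$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns sign-changing solutions of the Lane-Emden problem
\begin{equation}\label{problem}
\begin{cases}
-\Delta u=|u|^{p-1}u & \text{in }B,\\
u=0 & \text{on }\partial B,
\end{cases}
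\end{equation}
in the unit disc $B\subset\R^2$, with $p>1$. By elliptic regularity its weak solutions belong to $C^2(\bar B)$. Exactly one radial solution has two nodal domains and is positive at the origin \cite{NN}. We call it $u_p$ and set $\mathcal S:=\{(p,u_p):p>1\}$.

Least energy nodal solutions of \eqref{problem} exist and have two nodal domains as well \cite{CCN,BW}. They are not radial, and their nodal line reaches $\partial B$ \cite{AP}; for large $p$ they have recently been classified in \cite{CLZ}. Gladiali and Ianni \cite{GI} discovered nonradial solutions which instead keep the nodal pattern of $u_p$, and named them as follows.

\begin{definition}
A solution of \eqref{problem} is \emph{quasi-radial} if its zeros in $B$ form finitely many pairwise disjoint simple closed curves, and these curves bound nested subdomains of $B$.
\end{definition}

To state their results we use polar coordinates $(r,\theta)$. For an integer $k\ge2$, let $H^1_{0,k}(B)$ consist of the functions of $H^1_0(B)$ that are even and $\frac{2\pi}k$-periodic in $\theta$. We fix $\alpha\in(0,1)$ and set
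\begin{gather*}
\X_k:=H^1_{0,k}(B)\cap C^{1,\alpha}(\bar B),\qquad \X_\rad:=\{v\in\X_k: v\text{ is radial}\},\\
S_k:=\{0<r<1,\ 0<\theta<\pi/k\},\qquad \K_k:=\{v\in\X_k: v_\theta\le0\text{ in }S_k\}.
\end{gather*}
As in \cite{GI}, $\Sigma_k$ is the closure in $(1,+\infty)\times\K_k$ of the set of solutions $(p,u)\in(1,+\infty)\times\K_k$ of \eqref{problem} that do not lie on $\mathcal S$.

\begin{theorem}\label{thm:bif}
Let $k\in\{3,4,5\}$. There are an exponent $p^k\in(1,400)$ and a connected component $\C_k$ of $\Sigma_k$ containing $(p^k,u_{p^k})$ such that:
\begin{itemize}
\item[$i)$] $(p^k,u_{p^k})$ is a nonradial bifurcation point. More precisely, it is a limit of points of $\C_k\setminus\mathcal S$, and near it all the solutions in $\C_k\setminus\mathcal S$ are nonradial, have two nodal domains and are quasi-radial;
\item[$ii)$] every solution in $\C_k$ changes sign, and $\C_k$ is unbounded in $(1,+\infty)\times\X_k$;
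\item[$iii)$] a nonradial solution in $\C_k$ belongs to no $\X_j$ with $j>k$. In particular two of the continua $\C_3,\C_4,\C_5$ can only share radial solutions.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{GI} (Theorem 1.2 there; we follow the numbering of the arXiv version of 2017). In \cite{GI} no bound on $p^k$ is given, and $\C_k$ is asserted either to be unbounded or to meet $\{1\}\times\X_k$.

\medskip

The second result concerns the minimizers of
\[
E_p(v):=\frac12\int_B|\nabla v|^2-\frac1{p+1}\int_B|v|^{p+1}
\]
on the symmetric nodal Nehari set
\[
\mathcal M_k:=\Big\{v\in H^1_{0,k}(B):\ v^\pm\ne0,\ \int_B|\nabla v^\pm|^2=\int_B(v^\pm)^{p+1}\Big\},
\]
where $v^\pm:=\max\{\pm v,0\}$. Minimizers exist and solve \eqref{problem}, by \cite{CCN,BW} and symmetric criticality. We write $u_p^k$ for any of them.

\begin{theorem}\label{thm:least}
There is $\delta>0$, independent of $k$, such that:
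\begin{itemize}
\item[$i)$] $u_p^2$ is nonradial for $p\in(1,1+\delta)$ and for $p\ge400$;
\item[$ii)$] if $k=3,4,5$, then $u_p^k$ is radial for $p\in(1,1+\delta)$ and nonradial for $p\ge400$;
\item[$iii)$] if $k\ge6$, then $u_p^k$ is radial for $p\in(1,1+\delta)$.
\end{itemize}
Whenever $u_p^k$ is radial, it equals $\pm u_p$.
\end{theorem}

This is \cite[Theorem 1.3]{GI}, with an explicit threshold in place of ``$p$ large''. We have not tried to optimize the number $400$.

\medskip

The proofs in \cite{GI} rest on the fact that $u_p$ has Morse index $12$ for large $p$ \cite{DIP}, which in turn relies on the description of $u_p$ as a tower of two Liouville bubbles \cite{GGP}. They also use a singular eigenvalue problem and its approximation on annuli, the analyticity of $p\mapsto u_p$, Dancer's index formula \cite{D83} and, for Theorem \ref{thm:least}, a blow-up analysis in a sector and an expansion of $\|u_p^k\|_\infty$ at $p=1$. Later work has extended this approach to the H\'enon equation \cite{AGdisc,A1,A2} and has carried the asymptotic analysis over to any number of nodal domains \cite{IS,ADI}. As far as we know, every available proof passes through the limit profiles as $p\to+\infty$.

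None of these ingredients is used here. We rely only on standard linear elliptic and ODE theory, the basic properties of the fixed point index, Whyburn's lemma, Stirling's formula and the values of four zeros of Bessel functions. In exchange, we do not recover the exact Morse index of $u_p$ or the discreteness of its degenerate exponents, which are auxiliary results in \cite{GI} and are not part of the two theorems.

\medskip

Let us outline the argument. It follows the sign of a single number, the first Dirichlet eigenvalue $\lambda_k(p,u)$ of $-\Delta-p|u|^{p-1}$ in the sector $S_k$.

The main point is that $\lambda_k(p,u_p)<0$ for $k\le5$ and $p\ge400$. We obtain this from the test function
\[
r^{\frac{p-1}{p+1}}\,(u_p^-)^{\frac{p+1}2}\sin k\theta .
\]
The exponents are chosen so that the linearized operator, applied to the radial factor, produces exactly the expression in the Pohozaev identity. What is left is an estimate on the position of the minimum point of $u_p$, and it comes down to the inequality $e^3>16$. Powers of a solution are familiar test functions, see for instance \cite{F}, and the power $\frac{p+1}2$ gives the ground state of the linearization at the one-dimensional soliton, as exploited in \cite{FS}. We have not found the weighted identity \eqref{identity} in the literature. Step 1 in Lemma \ref{lem:s} is a radial form of an estimate of Ren and Wei \cite{RW}.

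For $p$ near $1$ and $k\ge3$, an $L^\infty$ bound shows that $\lambda_k(p,u)>0$ for every solution with no more energy than $u_p$. Such a solution is radial if it lies in $\X_k$. Energy comparison was used to obtain symmetry for $p$ near $1$ in \cite{BBGV}.

The change of sign of $\lambda_k(p,u_p)$ then yields the bifurcation. The cones $\K_k$, and the idea of computing the index relative to them, are due to Dancer \cite{D92} and were applied to nodal solutions in \cite{AGann,GI}. We compute the index by two explicit homotopies, and we run the continuation argument of Rabinowitz \cite{R} for all the bifurcation points at once, so that they need not be isolated.

\tableofcontents

\section{Preliminary results}

Let $\nu_{ij}$ be the $j$-th positive zero of the Bessel function $J_i$. From the tables in \cite{Watson},
\begin{equation}\label{zeros}
\nu_{01}\approx2.40,\qquad \nu_{21}\approx5.14\ <\ \nu_{02}\approx5.52\ <\ \nu_{31}\approx6.38 .
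\end{equation}
The solutions of \eqref{problem} in $\X_k$ are the fixed points of
\[
T(p,u):=(-\Delta)^{-1}\big(|u|^{p-1}u\big).
\]
By the $W^{2,q}$ estimates, $(-\Delta)^{-1}:C(\bar B)\to C^{1,\alpha}(\bar B)$ is compact, and it commutes with rotations and reflections. Hence $T:(1,+\infty)\times\X_k\to\X_k$ is continuous, differentiable in $u$, and compact on $[a,b]\times\X_k$ whenever $1<a<b$.

We recall the construction of $u_p$. For $p\ge1$ let $y_p$ solve
\[
y''+\frac{y'}r+|y|^{p-1}y=0,\qquad y(0)=1,\quad y'(0)=0 .
\]
Since $\frac12y'^2+\frac1{p+1}|y|^{p+1}$ is nonincreasing, $y_p$ is global and $|y_p|\le1$. It depends continuously on $p\ge1$ in $C^1_{loc}[0,+\infty)$, and $y_1=J_0$. Its zeros are simple, and there are infinitely many. Indeed, if $Y(t)=\pm y_p(e^t)$ were eventually positive, it would be concave and hence nondecreasing, and then $Y''=-e^{2t}Y^p\to-\infty$, which is absurd.

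So the second zero $R_p$ of $y_p$ is continuous in $p\ge1$, and $R_1=\nu_{02}$. By scaling, the only radial solution of \eqref{problem} with two nodal domains and $u(0)>0$ is
\begin{equation}\label{up}
u_p(r)=R_p^{\frac2{p-1}}\,y_p(R_pr),\qquad\text{and}\qquad \|u_p\|_\infty^{p-1}=R_p^2 .
\end{equation}
The map $p\mapsto u_p=T(p,u_p)$ is continuous from $(1,+\infty)$ to $\X_\rad$.

\begin{lemma}\label{lem:near}
Every point of $\mathcal S$ has a neighborhood in $(1,+\infty)\times\X_k$ in which all the solutions of \eqref{problem} have two nodal domains and are quasi-radial, and all the radial ones lie on $\mathcal S$.
\end{lemma}

\begin{proof}
Let $\rho\in(0,1)$ be the interior zero of $u_p$, so that $u_p'(\rho)<0<u_p'(1)$. If $\ep>0$ is small, every $u\in\X_k$ close enough to $u_p$ satisfies
\[
\begin{array}{ll}
u>0\ \text{ for }r\le\rho-\ep, & u_r<0\ \text{ for }|r-\rho|\le\ep,\\
u<0\ \text{ for }\rho+\ep\le r\le1-\ep,\qquad & u_r>0\ \text{ for }1-\ep\le r\le1.
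\end{array}
\]
Since $u=0$ on $\partial B$, the zeros of $u$ in $B$ form one closed $C^1$ curve $r=r(\theta)$, with $u>0$ inside it and $u<0$ outside. The last claim follows from the uniqueness in \eqref{up}.
\end{proof}

\section{Linearized operator}

We first recall the usual proof that $u_p$ is nondegenerate among radial functions.

\begin{lemma}\label{lem:nondeg}
If $v\in\X_\rad$ solves $-\Delta v=p|u_p|^{p-1}v$, then $v=0$.
\end{lemma}

\begin{proof}
By scale invariance, $z=ru_p'+\frac2{p-1}u_p$ solves the same equation, and $z(1)=u_p'(1)\ne0$. The Wronskian $r(v'z-vz')$ is constant and vanishes at $r=0$. At $r=1$ this gives $v'(1)=0$. As $v(1)=0$ too, $v=0$.
\end{proof}

For $p>1$ and $u\in C(\bar B)$ we define
\[
\lambda_k(p,u):=\min\Big\{\int_{S_k}\big(|\nabla z|^2-p|u|^{p-1}z^2\big):\ z\in H^1_0(S_k),\ \int_{S_k}z^2=1\Big\}.
\]
This is continuous in $(p,u)$, because the potential $p|u|^{p-1}$ is continuous in $(p,u)$ for the uniform norm.

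Let $u\in\X_k$ and $v=T(p,u)$. Then $|u|^{p-1}u\in C^1(\bar B)$, so $v\in C^2(\bar B)$. The function $v_\theta\in C^1(\bar B)$ vanishes on $\partial B$. It also vanishes on the rays $\theta=0$ and $\theta=\frac\pi k$, about which $v$ is even. Since $\partial_\theta$ commutes with $\Delta$,
\begin{equation}\label{vtheta}
v_\theta\in H^1_0(S_k),\qquad -\Delta v_\theta=p|u|^{p-1}u_\theta\quad\text{weakly in }S_k .
\end{equation}
In particular, by the maximum principle, $T(p,\cdot)$ maps $\K_k$ into itself.

Let $\Pi:\X_k\to\X_\rad$ be the average with respect to $\theta$, and let
\[
h:=(1-r^2)\,r^k\cos k\theta\in\K_k .
\]

\begin{lemma}\label{lem:sign}
Let $p>1$ and $\tau\in[0,1]$.
\begin{itemize}
\item[$a)$] If $u\in\X_k$, $\lambda_k(p,u)>0$ and $u=\tau T(p,u)+(1-\tau)\Pi T(p,u)$, then $u$ is a radial solution of \eqref{problem}.
\item[$b)$] If $u\in\K_k$, $\lambda_k(p,u)<0$ and $u=T(p,u)+\tau h$, then $\tau=0$ and $u$ is a radial solution of \eqref{problem}.
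\end{itemize}
In particular $\lambda_k(p,u)=0$ for every nonradial solution $u\in\K_k$ of \eqref{problem}.
\end{lemma}

\begin{proof}
In both cases $z:=-u_\theta$ belongs to $H^1_0(S_k)$ by \eqref{vtheta}.

$a)$ We have $-\Delta z=\tau p|u|^{p-1}z$ in $S_k$. Testing with $z$ gives $\lambda_k(p,u)\int_{S_k}z^2\le0$, so $z=0$. Thus $u$ is radial, hence so is $T(p,u)$, and $u=T(p,u)$.

$b)$ Now $z\ge0$ and
\[
-\Delta z-p|u|^{p-1}z=\tau g,\qquad g:=\Delta h_\theta=4k(k+1)r^k\sin k\theta>0\quad\text{in }S_k .
\]
Testing with a positive eigenfunction $\phi$ for $\lambda_k(p,u)$ gives
\[
\lambda_k(p,u)\int_{S_k}z\phi=\tau\int_{S_k}g\phi .
\]
The left side is $\le0$ and the right side is $\ge0$. Therefore $\tau=0$ and $z=0$.
\end{proof}

\section{The case $p$ large}

In this section $p\ge400$, and
\[
n:=\frac{p+1}2,\qquad c:=\frac{p-1}{p+1},\qquad \zeta(r):=r^c\,\big(u_p^-(r)\big)^n .
\]
Our aim is the following inequality.

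\begin{proposition}\label{prop:large}
For $p\ge400$ and $k\le5$,
\begin{equation}\label{negative}
\int_0^1\Big(\zeta'^2+\frac{k^2}{r^2}\zeta^2-p|u_p|^{p-1}\zeta^2\Big)\,r\,dr<0 .
\end{equation}
Consequently, taking $\zeta(r)\sin k\theta$ as a test function, $\lambda_k(p,u_p)<0$.
\end{proposition}

Let $\rho$ be the interior zero of $u_p$ and $L:=-\log\rho$. We pass to the Emden-Fowler variable $r=\rho e^t$ and set $w(t):=-\rho^{\frac2{p-1}}u_p(\rho e^t)$ for $t\le L$. Then
\begin{equation}\label{EF}
w''+e^{2t}|w|^{p-1}w=0,\qquad w(0)=w(L)=0 .
\end{equation}
Moreover $w$ is bounded and $w'=O(e^t)$ as $t\to-\infty$. On $(0,L)$ the function $w$ is positive and strictly concave. We denote by $s\in(0,L)$ its maximum point, and we put
\[
m:=w'(0)>0,\qquad D(t):=\int_{-\infty}^tw'^2 .
\]
The Pohozaev identity reads
\begin{equation}\label{poho}
D=\frac n2\,w'^2+ww'+\frac12e^{2t}|w|^{p+1},\qquad\text{so that}\qquad D(0)=\frac n2m^2 .
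\end{equation}
Indeed both sides vanish at $-\infty$, and by \eqref{EF} both have derivative $w'^2$.

\begin{lemma}\label{lem:s}
If $p\ge400$, then $s\le\frac{p-1}8$.
\end{lemma}

\begin{proof}
{\bf Step 1.} {\sl We show that $m^{p-1}\ge e^{-1}(4e)^n\,n^{\frac12-2n}$.}

For $t<0$ the Cauchy-Schwarz inequality gives $w(t)^2\le|t|D(0)$. Multiplying \eqref{EF} by $w$ and integrating over $(-\infty,0)$, we get
\[
D(0)=\int_{-\infty}^0e^{2t}|w|^{2n}\,dt\le D(0)^n\int_{-\infty}^0e^{2t}|t|^n\,dt=D(0)^n\,\frac{\Gamma(n+1)}{2^{n+1}} .
\]
Hence, by \eqref{poho},
\[
m^{p-1}=\Big(\frac{2D(0)}n\Big)^{n-1}\ge\frac{4^n\,n^{1-n}}{\Gamma(n+1)} .
\]
The claim follows from Stirling's bound $\Gamma(n+1)\le e\sqrt n\,(n/e)^n$.

\smallskip
{\bf Step 2.} {\sl We show that $w(t)\ge m\big(t-\frac12\big)$ for $0\le t\le s$.}

Since $w$ increases on $[0,s]$, for such $t$ we have
\[
m-w'(t)=\int_0^te^{2x}w(x)^p\,dx\le\frac12e^{2t}w(t)^p=-\frac12w''(t).
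\]
Integrating from $0$ to $t$ yields $mt-w(t)\le\frac12\big(m-w'(t)\big)\le\frac m2$.

\smallskip
{\bf Step 3.} {\sl Conclusion.}

Suppose that $s>\sigma:=\frac{p-1}8=\frac{n-1}4$. By Step 2,
\[
m=\int_0^se^{2t}w^p\,dt\ge\int_{\sigma-1}^{\sigma}e^{2t}w^p\,dt\ge e^{2\sigma-2}\,m^p\Big(\sigma-\frac32\Big)^p .
\]
We divide by $m$ and use Step 1 and $p=2n-1$, obtaining
\[
1\ \ge\ m^{p-1}e^{\frac{n-5}2}\Big(\frac{n-7}4\Big)^{2n-1}\ \ge\ \frac{4e^{-7/2}}{\sqrt n}\Big(1-\frac7n\Big)^{2n-1}\Big(\frac{e^{3/2}}4\Big)^{n}.
\]
As $e^3>16$, this fails for large $n$. To be precise, we have $n\ge200$ and
\[
\log\big(4e^{-7/2}\big)>-3,\quad (2n-1)\log\Big(1-\frac7n\Big)\ge-\frac{14n}{n-7}>-15,\quad \log\frac{e^{3/2}}4>0.11 .
\]
So the logarithm of the right side exceeds $0.11\,n-\frac12\log n-18$, which is positive for $n\ge200$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
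Let $\psi:=e^{ct}w^n\in C^2[0,L]$ and $a:=e^{2t}w^{p-1}$. The function $\zeta$ vanishes for $r\le\rho$. For $r=\rho e^t\ge\rho$ it is a constant multiple of $\psi(t)$, and $r^2|u_p(r)|^{p-1}=a(t)$. Since $\psi(0)=\psi(L)=0$, the integral in \eqref{negative} is a positive multiple of
\[
\int_0^L\big(\psi'^2+k^2\psi^2-pa\psi^2\big)\,dt=\int_0^L\Big(k^2-\frac{\psi''}\psi-pa\Big)\psi^2\,dt .
\]
It therefore suffices to show that $\psi''/\psi+pa>25$ on $(0,L)$.

Put $b:=w'/w$. Then $b'=-a-b^2$ and $\psi'/\psi=c+nb$. Using $2cn=p-1$ and $n-1=p-n=\frac{p-1}2$, and then \eqref{poho}, we find
\begin{equation}\label{identity}
\begin{aligned}
\frac{\psi''}\psi+pa&=(c+nb)^2-n(a+b^2)+pa\\
&=c^2+(p-1)\Big(\frac n2b^2+b+\frac a2\Big)=c^2+(p-1)\frac{D}{w^2}.
\end{aligned}
\end{equation}
For $0<t\le s$ we have $w(t)\le mt$ by concavity, and $w(t)^2\le t\int_0^tw'^2$. Thus
\[
\frac{D(t)}{w(t)^2}=\frac{nm^2}{2w(t)^2}+\frac{1}{w(t)^2}\int_0^tw'^2\ \ge\ \frac n{2t^2}+\frac1t\ \ge\ \frac n{2s^2}+\frac1s .
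\]
The final bound persists on $[s,L)$, where $D$ increases and $w$ decreases. Inserting it in \eqref{identity} and applying Lemma \ref{lem:s}, we conclude that
\[
\frac{\psi''}\psi+pa\ \ge\ c^2+\frac{16}c+8\ >\ 25,
\]
because $c^2+16/c$ decreases on $(0,1]$ and equals $17$ at $c=1$.
\end{proof}

\section{The case $p$ close to $1$}

The next result will be applied both to $u_p$ and to $u_p^k$.

\begin{proposition}\label{prop:small}
There is $\delta\in(0,1)$ with the following property. If $p\in(1,1+\delta)$ and $u$ is a solution of \eqref{problem} with $\int_B|u|^{p+1}\le\int_B|u_p|^{p+1}$, then $\lambda_k(p,u)>0$ for all $k\ge3$.
\end{proposition}

\begin{proof}
Let $p\le2$, $M:=\|u_p\|_\infty$ and $N:=\|u\|_\infty$. In the plane $(-\Delta)^{-1}$ is bounded from $L^2(B)$ to $L^\infty(B)$. So, with an absolute constant $C$,
\[
N^2\le C\int_B|u|^{2p}\le CN^{p-1}\int_B|u|^{p+1}\le\pi CN^{p-1}M^{p+1}.
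\]
By \eqref{up} this gives $(N/M)^{3-p}\le\pi CR_p^4$. As $R_p$ is bounded for $p\in[1,2]$, we get $N\le C_1M$ with an absolute constant $C_1$. Hence
\[
pN^{p-1}\le p\,C_1^{p-1}R_p^2\longrightarrow\nu_{02}^2\qquad\text{as }p\to1 .
\]
The first Dirichlet eigenvalue of $-\Delta$ in $S_3$ is $\nu_{31}^2$, with eigenfunction $J_3(\nu_{31}r)\sin3\theta$, and $S_k\subset S_3$. Therefore $\lambda_k(p,u)\ge\nu_{31}^2-p\,C_1^{p-1}R_p^2$. By \eqref{zeros} this is positive for $p$ near $1$.
\end{proof}

\section{The bifurcation result}

We use the fixed point index $\ind(F,\U,K)$. Here $K$ is a closed convex subset of a Banach space, $\U$ is bounded and open in $K$, and $F:\bar\U\to K$ is compact with no fixed points on the relative boundary of $\U$. We need the following standard properties, see \cite[Section 11]{Amann}.
\begin{itemize}
\item[(I1)] The index does not change if $\U$ is replaced by a smaller open set containing the same fixed points. It is $0$ if there are none.
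\item[(I2)] Let $\mathcal O$ be bounded and open in $[a,b]\times K$, with slices $\mathcal O_t$. If $F:\bar{\mathcal O}\to K$ is compact and $F(t,u)\ne u$ on $\partial\mathcal O$, then $\ind(F(t,\cdot),\mathcal O_t,K)$ does not depend on $t$.
\item[(I3)] If $F$ takes values in a closed linear subspace $Y\subset K$, then $\ind(F,\U,K)$ is the Leray-Schauder degree of $I-F$ in $\U\cap Y$. This degree is $\pm1$ if $F|_Y$ has a single fixed point and $1$ is not an eigenvalue of its derivative there.
\end{itemize}
When $u_p$ is an isolated fixed point of $T(p,\cdot)$ in $\K_k$, we denote by $i_k(p)$ the index of $T(p,\cdot)$ in a small neighborhood of $u_p$ in $\K_k$.

\begin{lemma}\label{lem:index}
If $\lambda_k(p,u_p)\ne0$, then $u_p$ is an isolated fixed point in $\K_k$, and
\[
i_k(p)=\begin{cases}\pm1&\text{if }\lambda_k(p,u_p)>0,\\ 0&\text{if }\lambda_k(p,u_p)<0.\end{cases}
\]
\end{lemma}

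\begin{proof}
Let $\U$ be a ball of $\K_k$ centered at $u_p$. We take it so small that $\lambda_k(p,\cdot)$ has a strict constant sign on $\bar\U$ and, by Lemma \ref{lem:near}, that $u_p$ is the only radial solution in $\bar\U$. By Lemma \ref{lem:sign} there is no other solution in $\bar\U$.

If the sign is positive, consider the maps $\tau T(p,\cdot)+(1-\tau)\Pi T(p,\cdot)$, $\tau\in[0,1]$. They take values in $\K_k$, and by Lemma \ref{lem:sign}-$a)$ their only fixed point in $\bar\U$ is $u_p$. By (I2), $i_k(p)=\ind(\Pi T(p,\cdot),\U,\K_k)$. The map $\Pi T(p,\cdot)$ takes values in $\X_\rad$ and agrees with $T(p,\cdot)$ there. So $i_k(p)=\pm1$ by (I3) and Lemma \ref{lem:nondeg}.

If the sign is negative, consider the maps $T(p,\cdot)+\tau h$, $\tau\in[0,1]$. They also take values in $\K_k$, and by Lemma \ref{lem:sign}-$b)$ they have no fixed point in $\bar\U$ for $\tau>0$. So $i_k(p)=0$ by (I2) and (I1).
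\end{proof}

We also recall a form of Whyburn's lemma \cite[Chapter I]{Whyburn}: \emph{a compact connected component of a locally compact metric space is contained in a compact open subset.} It follows from the usual separation lemma, applied in a compact neighborhood of the component to the component and the boundary of that neighborhood.

\subsection{Proof of Theorem \ref{thm:bif}}

\begin{proof}
Fix $k\in\{3,4,5\}$. By Propositions \ref{prop:small} and \ref{prop:large},
\begin{equation}\label{signs}
\lambda_k(p,u_p)>0\ \text{ for }1<p<1+\delta,\qquad \lambda_k(p,u_p)<0\ \text{ for }p\ge400 .
\end{equation}

{\bf Step 1.} {\sl $\Sigma_k\cap\mathcal S$ is compact, and its points have $p<400$.}

By Lemma \ref{lem:near}, a point $(p,u_p)\in\Sigma_k$ is a limit of nonradial solutions in $\K_k$. Then $\lambda_k(p,u_p)=0$ by Lemma \ref{lem:sign} and continuity, and \eqref{signs} gives $1+\delta\le p<400$. So $\Sigma_k\cap\mathcal S$ is a closed subset of a compact arc.

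\smallskip
{\bf Step 2.} {\sl Some connected component $\C_k$ of $\Sigma_k$ meets $\mathcal S$ and is not compact.}

Suppose not. The compactness of $T$ makes $\Sigma_k$ locally compact. By Whyburn's lemma, each point of $\Sigma_k\cap\mathcal S$ lies in a compact open subset of $\Sigma_k$. By Step 1, finitely many of these sets cover $\Sigma_k\cap\mathcal S$. Their union $A$, possibly empty, is compact and open in $\Sigma_k$.

Choose $a\in(1,1+\delta)$ and $b>400$ such that $A\subset(a,b)\times\K_k$, and let
\[
Z:=A\cup\{(p,u_p):a\le p\le b\}.
\]
The compact set $Z$ is disjoint from the closed set $\Sigma_k\setminus A$, and every solution in $[a,b]\times\K_k$ belongs to one of the two. Let $\mathcal O$ be the open $\ep$-neighborhood of $Z$ in $[a,b]\times\K_k$. For small $\ep$ the solutions in $\bar{\mathcal O}$ are exactly the points of $Z$. Thus none lies on $\partial\mathcal O$, and the only ones with $p=a$ or $p=b$ are $u_a$ and $u_b$. By (I2) and (I1), $i_k(a)=i_k(b)$. This contradicts Lemma \ref{lem:index} and \eqref{signs}.

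\smallskip
{\bf Step 3.} {\sl Proof of $i)$.}

By Steps 1 and 2, $\C_k$ is not contained in $\mathcal S$. Since $\C_k$ is connected and meets the closed set $\mathcal S$, some point $(p^k,u_{p^k})\in\C_k\cap\mathcal S$ is a limit of points of $\C_k\setminus\mathcal S$. We have $p^k<400$ by Step 1, and Lemma \ref{lem:near} gives the rest of $i)$.

\smallskip
{\bf Step 4.} {\sl Proof of $ii)$.}

Testing \eqref{problem} with $u^\pm$ and using the Poincar\'e inequality, we get
\[
\nu_{01}^2\int_B(u^\pm)^2\le\int_B|\nabla u^\pm|^2\le\|u^\pm\|_\infty^{p-1}\int_B(u^\pm)^2 .
\]
So for each choice of sign, either $u^\pm=0$ or
\begin{equation}\label{gap}
\|u^\pm\|_\infty^{p-1}\ge\nu_{01}^2>1 .
\end{equation}
The continuous functions $\|u^\pm\|_\infty$ therefore take no values in $(0,1]$ on the connected set $\C_k$. They are nonzero at $(p^k,u_{p^k})$, hence on all of $\C_k$. Thus every solution in $\C_k$ changes sign and satisfies \eqref{gap}.

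If $\C_k$ were bounded, \eqref{gap} would keep $p$ away from $1$ on $\C_k$. The closed set $\C_k$ would then be compact, by the compactness of $T$, against Step 2.

\smallskip
{\bf Step 5.} {\sl Proof of $iii)$.}

Let $u\in\K_k\cap\X_j$ with $j>k$, and let $\ell$ be the least common multiple of $j$ and $k$, so that $\ell\ge2k$. Then $u(r,\cdot)$ has period $\frac{2\pi}\ell\le\frac\pi k$ and is monotone on $[0,\frac\pi k]$. Hence it is constant, and $u$ is radial.
\end{proof}

\section{The proof of Theorem \ref{thm:least}}

For $0\neq v\in H^1_0(B)$ let $I_p(v):=\|\nabla v\|_2^2/\|v\|_{p+1}^2$. If $v$ changes sign, we set
\[
F_p(v):=I_p(v^+)^\gamma+I_p(v^-)^\gamma,\qquad\gamma:=\frac{p+1}{p-1}.
\]
Any sign-changing $v\in H^1_{0,k}(B)$ can be brought into $\mathcal M_k$ by multiplying $v^+$ and $v^-$ by positive constants, and this does not change $F_p(v)$. On $\mathcal M_k$ we have
\begin{equation}\label{energy}
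F_p(v)=\int_B|v|^{p+1}\qquad\text{and}\qquad E_p(v)=\Big(\frac12-\frac1{p+1}\Big)F_p(v).
\end{equation}
So $u_p^k$ minimizes $F_p$ among all the sign-changing functions of $H^1_{0,k}(B)$.

\begin{proof}[Proof of Theorem \ref{thm:least}]
{\bf Step 1.} {\sl If $u_p^k$ is radial, then $u_p^k=\pm u_p$.}

If $u_p^k$ had more than two nodal domains, setting it to zero outside the first two would give an element of $\mathcal M_k$ with less energy. So it has two, and it equals $\pm u_p$ by the uniqueness in \eqref{up}.

Consequently, to prove that $u_p^k$ is nonradial it is enough to find a sign-changing $v\in H^1_{0,k}(B)$ with $F_p(v)<F_p(u_p)$.

\smallskip
{\bf Step 2.} {\sl $u_p^k$ is radial for $k\ge3$ and $p\in(1,1+\delta)$.}

Since $u_p\in\mathcal M_k$, \eqref{energy} gives $\int_B|u_p^k|^{p+1}\le\int_B|u_p|^{p+1}$. Then $\lambda_k(p,u_p^k)>0$ by Proposition \ref{prop:small}, and $u_p^k$ is radial by Lemma \ref{lem:sign}-$a)$ with $\tau=1$.

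\smallskip
{\bf Step 3.} {\sl $u_p^k$ is nonradial for $k\le5$ and $p\ge400$.}

We use a second variation in an angular direction, as in \cite{SSW}. Let $\omega:=u_p^-$ and $\eta:=\zeta(r)\cos k\theta\in H^1_{0,k}(B)$, with $\zeta$ as in Proposition \ref{prop:large}. Since $|\eta|\le C\omega$, for small $\ep$ the function $v:=u_p-\ep\eta$ has $v^+=u_p^+$ and $v^-=\omega+\ep\eta$.

Put $P:=\int_B|\nabla\omega|^2=\int_B\omega^{p+1}$. The terms of first order in $\ep$ vanish on integrating in $\theta$, so
\begin{align*}
\int_B|\nabla v^-|^2&=P+\ep^2\int_B|\nabla\eta|^2,\\
\int_B(v^-)^{p+1}&=P+\frac{p(p+1)}2\,\ep^2\int_B\omega^{p-1}\eta^2+O(\ep^3).
\end{align*}
It follows that
\[
\frac{I_p(v^-)}{I_p(\omega)}=1+\frac{\ep^2}P\int_B\big(|\nabla\eta|^2-p|u_p|^{p-1}\eta^2\big)+O(\ep^3).
\]
The last integral is $\pi$ times the one in \eqref{negative}, so it is negative. Hence $F_p(v)<F_p(u_p)$ for small $\ep\ne0$.

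\smallskip
{\bf Step 4.} {\sl $u_p^2$ is nonradial for $p$ close to $1$.}

Take the Dirichlet eigenfunction $v:=J_2(\nu_{21}r)\cos2\theta\in H^1_{0,2}(B)$. As $p\to1$ we have $I_p(v^\pm)\to\nu_{21}^2$ and $\gamma\to+\infty$, so $F_p(v)^{1/\gamma}\to\nu_{21}^2$. On the other hand, by \eqref{energy} and \eqref{up},
\[
F_p(u_p)^{1/\gamma}=R_p^2\Big(\int_B|y_p(R_p|x|)|^{p+1}dx\Big)^{1/\gamma}\longrightarrow\nu_{02}^2,
\]
because the integral tends to a positive limit. Since $\nu_{21}<\nu_{02}$, we get $F_p(v)<F_p(u_p)$ for $p\in(1,1+\delta)$, after reducing $\delta$ if necessary.
\end{proof}

\end{document}
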